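\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\Esp}{E_{sp}}
\newcommand{\Pe}{P_{\mathbf{e}}}
\newcommand{\Wn}{W_{[1,n]}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Prob}{\mathbf{P}}
\title{The Sphere Packing Bound via a Hybrid Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for Nakibo\u{g}lu's sphere packing bound (SPB)
with a polynomial prefactor. The bound concerns list codes on possibly non-stationary
product channels with arbitrary alphabets, whose components have order $1/2$ R\'enyi
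capacity $O(\ln n)$. The tilting parameter is raised one coordinate at a time, and all of
the resulting tilted measures are realized on one probability space. Stopping this sweep
at the first crossing of a threshold replaces the continuity and averaging of the R\'enyi
centers, the moment bounds, and the Berry--Esseen theorem. The same framework, with the
tilting parameter driven by a queue, yields the SPB for channels with feedback, with the
error term $O(n^{2/3}(\ln n)^{1/3})$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
A proof of the sphere packing bound (SPB) has two tasks. It must select, for each
codeword, a tilted output distribution that lies at the right distance from a reference
measure. It must then show that the corresponding log-likelihood ratio is close to its
target with a probability that is not too small. The first task is delicate because the
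right tilt depends on the codeword and the right reference measure depends on the tilt,
whereas the counting of decoding regions needs a reference measure shared by many
codewords. The second task determines the prefactor.

Shannon, Gallager, and Berlekamp \cite{SGB67} and Haroutunian \cite{Har68} dealt with the
first task by passing to a constant composition subcode, which requires a stationary
channel with a finite input set. Augustin \cite{Aug69,Aug78} removed both requirements by
letting each codeword have its own tilt. His general bounds have the prefactor
$e^{-O(\sqrt n)}$. Nakibo\u{g}lu \cite[Thm.~2]{Nak19B} developed Augustin's method into
an SPB with a polynomial prefactor, assuming only that the order $1/2$ R\'enyi capacities
of the first $n$ component channels are $O(\ln n)$. That proof handles the first task
through the existence and continuity of the R\'enyi center \cite{Nak19A}, an averaging of
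the centers, and a continuity lemma for tilted measures. It handles the second through
moment bounds and the Berry--Esseen theorem. Later work carried the method over to
constrained codes \cite{Nak20M}. Sharper prefactors are known for constant composition
codes and for channels with symmetries \cite{AW14,Nak20S}; these too rest on the
Berry--Esseen theorem, and they do not cover general product channels.

For channels with feedback, Dobrushin \cite{Dob62} proved the SPB under a symmetry
hypothesis, and Haroutunian \cite{Har77} obtained a general bound with a weaker exponent.
Arguments for arbitrary discrete stationary channels were proposed by Augustin
\cite[\S41]{Aug78} and Sheverdyaev \cite{She82}. Complete proofs are due to
Nakibo\u{g}lu. The error term in the exponent is $O(n^{3/4}\ln n)$ in
\cite[Thms.~3, 4]{Nak19B}, which also allows some non-stationarity. It is
$O(n^{2/3}\ln n)$ in \cite{Nak19E}, which completes Augustin's sketch.

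We show that both tasks can be done in a single step if the tilt is selected \emph{after}
the random outputs have been drawn. The cost of this hindsight is a union bound over the
candidates, and for product channels polynomially many candidates are enough.
We fix the notation in \S\ref{sec:notation} and the model in \S\ref{sec:model}.
The results and the origins of the ideas are summarized in \S\ref{sec:overview}.

\subsection{The Notation}\label{sec:notation}
Logarithms are natural. If $v$ is a probability density with respect to a measure $\nu$,
then $v(\mathcal{E})$ stands for $\int_{\mathcal{E}}v\dd\nu$. An order $\alpha\in(0,1)$
is always paired with the parameter $\rho=\frac{1-\alpha}{\alpha}$, and $\alpha_0$ with
$\rho_0$. Thus
\begin{equation*}
1+\rho_0=\tfrac{1}{\alpha_0},\qquad 1+\tfrac{1}{\rho_0}=\tfrac{1}{1-\alpha_0}.
\end{equation*}

\subsection{The Channel Model and the Codes}\label{sec:model}
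A \emph{channel} $W$ assigns to each element $x$ of an arbitrary input set $\cX$ a
probability measure $W(x)$ on a measurable output space. Given channels $W_1,W_2,\ldots$
and a finite interval $B$ of positive integers, the \emph{product channel} $W_B$ maps
$(x_t)_{t\in B}$ to $\bigotimes_{t\in B}W_t(x_t)$.

An $(M,L)$ \emph{code} on $\Wn$ consists of a codeword $(x_1^m,\ldots,x_n^m)$ for each
message $m\in\{1,\ldots,M\}$ and a measurable decoder $\Theta$, which maps each output
$y=(y_1,\ldots,y_n)$ to a set of at most $L$ messages. In a code \emph{with feedback},
$x_t^m$ may be a measurable function of $y_1,\ldots,y_{t-1}$, and $y_t$ is drawn from
$W_t(x_t^m)$ given the past. We consider feedback only when the input sets are finite.
In both cases $\Pe^m$ is the probability that $m\notin\Theta(y)$ when $m$ is sent, and
\begin{equation*}
\Pe=\tfrac1M\sum\nolimits_m\Pe^m,\qquad R=\ln\tfrac{M}{L}.
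\end{equation*}
The rate $R$ is not normalized by the block length.

\subsection{Overview and Main Contributions}\label{sec:overview}
In \S\ref{sec:prelim}, we prove the few facts about Gallager's function that we need.
They are classical \cite{Gal65,SGB67}.

In \S\ref{sec:schedules}, we allow each coordinate to have its own tilting parameter and
state a change of measure inequality for a finite family of such choices. It is the
hypothesis testing step of \cite[Thm.~5]{SGB67}, summed over the family. It can also be
viewed as the meta-converse \cite{PPV10} with a mixture of product measures as the
reference, a device used in \cite{Hay09,TT13}.

In \S\ref{sec:product}, we prove \cite[Thm.~2]{Nak19B} in full, with an explicit exponent
for the prefactor. The main contribution is the proof of Lemma~\ref{lem:product}. Letting
the tilt depend on the message is Augustin's idea, and interpolating one coordinate at a
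time is the hybrid argument of cryptography \cite{GM84}. Their combination with a
coupling, applied to each sample path, is new to the best of our knowledge.

In \S\ref{sec:feedback}, we prove a theorem that contains \cite[Thms.~3, 4]{Nak19B}, with
a smaller error term. The subblocks are again due to Augustin \cite{Aug78}. The rule that
adapts the tilt, and its quadratic drift estimate, are borrowed from queueing control
\cite{Nee10}; they are close relatives of approachability \cite{Bla56} and online
gradient descent \cite{Zin03}.

None of the cited results is used as a black box. Beyond basic measure theory, the proofs
need only the inequalities of Jensen, H\"older, and Markov.

\section{General Preliminaries}\label{sec:prelim}
\begin{definition}
Let $p$ be a finitely supported probability mass function on the input set of $W$. For
$x$ in its support, let $w_x$ be the density of $W(x)$ with respect to a common
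dominating measure $\nu$. For $\rho\geq0$, set
\begin{equation*}
F_\rho(p)=\int\Big(\sum\nolimits_xp(x)\,w_x^{\frac{1}{1+\rho}}\Big)^{1+\rho}\dd\nu,
\qquad
E_0(\rho,W)=\sup\nolimits_p\ \ln\tfrac{1}{F_\rho(p)}.
\end{equation*}
The \emph{R\'enyi capacity} of order $\alpha\in(0,1)$ and the \emph{sphere packing
exponent} are
\begin{equation*}
C_{\alpha,W}=\frac{E_0(\rho,W)}{\rho},\qquad
\Esp(R,W)=\sup_{\alpha\in(0,1)}\tfrac{1-\alpha}{\alpha}\,(C_{\alpha,W}-R).
\end{equation*}
\end{definition}
The choice of $\nu$ does not affect $F_\rho(p)$. These definitions agree with those of
\cite{Nak19B}, and they give
\begin{equation}\label{eq:esp}
E_0(\rho,W)\leq\Esp(R,W)+\rho R\qquad\forall\rho>0.
\end{equation}

A code uses only finitely many input letters. Hence we need no minimax theorem: the
first order optimality condition on a finite dimensional simplex
\cite[Thm.~4]{Gal65} is enough.

\begin{lemma}\label{lem:tilt}
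Let $\cX'$ be a finite nonempty set of inputs of $W$, let $\nu$ be the average of $W(x)$
over $x\in\cX'$, and let $w_x$ be a bounded density of $W(x)$ with respect to $\nu$. For
each $\rho\geq0$ with $E_0(\rho,W)<\infty$, there are probability densities $q$ and
$\{v_x\}_{x\in\cX'}$ such that $w_x$ and $q$ are positive wherever $v_x$ is, and
\begin{equation}\label{eq:tilt}
v_x^{1+\rho}\leq e^{E_0(\rho,W)}\,w_x\,q^{\rho}\qquad\forall x\in\cX'.
\end{equation}
For $\rho=0$, one can take $v_x=w_x$ and $q=1$.
\end{lemma}
\begin{proof}
The case $\rho=0$ is clear because $E_0(0,W)=0$. For $\rho>0$, let $p$ minimize the
continuous function $F_\rho$ over the probability mass functions on $\cX'$. Put
$F=F_\rho(p)\geq e^{-E_0(\rho,W)}$ and $h=\sum_xp(x)w_x^\alpha$. The derivative of
$F_\rho$ at $p$ toward the point mass at $x$ is
$(1+\rho)\int(w_x^\alpha-h)h^\rho\dd\nu$; we may differentiate under the integral because
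the densities are bounded. This derivative is non-negative, so
$Z_x=\int w_x^\alpha h^\rho\dd\nu\geq F$. Take $q=h^{1+\rho}/F$ and
$v_x=w_x^\alpha h^\rho/Z_x$. Then
$v_x^{1+\rho}=w_xq^\rho F^\rho/Z_x^{1+\rho}\leq w_xq^\rho/F$.
\end{proof}

\begin{lemma}\label{lem:basic}
Gallager's function has the following properties.
\begin{enumerate}[(a)]
\item $E_0(\rho,W)$ is non-negative and nondecreasing in $\rho$, and $E_0(\rho,W)/\rho$
is nonincreasing. Consequently $\Esp(R,W)\geq0$ and
\begin{equation}\label{eq:half}
E_0(\rho,W)\leq\frac{C_{1/2,W}}{\alpha},\qquad
C_{\alpha,W}\leq\frac{C_{1/2,W}}{1-\alpha}.
\end{equation}
\item $E_0(\rho,W_B)=\sum_{t\in B}E_0(\rho,W_t)$.
\item If the input set $\cX$ is finite, then $C_{\alpha,W}\leq\ln|\cX|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The integrand $f_\rho$ of $F_\rho(p)$ is a power mean of order $\frac1{1+\rho}$, so
it is nonincreasing in $\rho$; also $F_0(p)=1$. For $\theta\in(0,1)$, H\"older's
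inequality over $x$ gives $f_{\theta\rho}\leq f_0^{1-\theta}f_\rho^\theta$, and then
H\"older's inequality for $\nu$ gives $F_{\theta\rho}(p)\leq F_\rho(p)^\theta$. This
proves both monotonicity claims. They imply $E_0(\rho,W)\leq(1+\rho)E_0(1,W)$, which is
\eqref{eq:half}. Letting $\rho\downarrow0$ in \eqref{eq:esp} shows that $\Esp\geq0$.

(b) Denote the sum by $\Sigma$. Product input distributions give
$E_0(\rho,W_B)\geq\Sigma$. For the reverse inequality, assume $\rho>0$ and
$\Sigma<\infty$, and take any $p$. Apply Lemma~\ref{lem:tilt} in each coordinate to the
letters that occur in the support of $p$, and multiply. We get probability densities with
$v_x\leq e^{\alpha\Sigma}w_x^\alpha q^{1-\alpha}$ for every $x$ in that support. Averaging
over $p$, integrating, and applying H\"older's inequality gives
$1\leq e^{\alpha\Sigma}F_\rho(p)^\alpha$.

(c) We have $F_\rho(p)\geq\sum_xp(x)^{1+\rho}\geq|\cX|^{-\rho}$.
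\end{proof}

\section{Preliminaries for the Hybrid Argument}\label{sec:schedules}
Fix a code on $\Wn$, with or without feedback, and assume that $C_{\alpha_0,\Wn}$ is
finite for some $\alpha_0$. Then every $E_0(\rho,W_t)$ is finite by
Lemma~\ref{lem:basic}. We abbreviate $E_0(\rho,\Wn)$, $C_{\alpha,\Wn}$, and $\Esp(R,\Wn)$
as $E_0(\rho)$, $C_\alpha$, and $\Esp(R)$.

For each $t$ and $\rho$, apply Lemma~\ref{lem:tilt} to $W_t$ and the finitely many letters
that the code can use at time $t$. This gives densities $w_t(\cdot|x)$,
$v_{t,\rho}(\cdot|x)$, and $q_{t,\rho}$ with respect to a measure $\nu_t$. Define
\begin{equation*}
\tau_{t,\rho}=\ln\frac{v_{t,\rho}(y_t|x)}{w_t(y_t|x)},\qquad
\sigma_{t,\rho}=\ln\frac{v_{t,\rho}(y_t|x)}{q_{t,\rho}(y_t)},
\end{equation*}
and set both to zero where $v_{t,\rho}(y_t|x)=0$. Then $\tau_{t,0}=0$, and
\eqref{eq:tilt} becomes the pointwise inequality
\begin{equation}\label{eq:key}
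\tau_{t,\rho}+\rho\,\sigma_{t,\rho}\leq E_0(\rho,W_t).
\end{equation}
Log-likelihood ratios are rarely very negative. If $Y$ has density $v$, and $f$ is a
probability density that is positive wherever $v$ is, then Markov's inequality for $f/v$
gives
\begin{equation}\label{eq:markov}
\Prob\Big[\ln\tfrac{v(Y)}{f(Y)}<-s\Big]\leq e^{-s}.
\end{equation}

\begin{definition}
A \emph{schedule} is a vector $a=(a_1,\ldots,a_n)$ of non-negative reals. For a schedule
$a$ and a message $m$, define the following probability densities with respect to
$\nu=\bigotimes_t\nu_t$:
\begin{equation*}
w^m(y)=\prod\nolimits_tw_t(y_t|x_t^m),\qquad
v_a^m(y)=\prod\nolimits_tv_{t,a_t}(y_t|x_t^m),\qquad
q_a(y)=\prod\nolimits_tq_{t,a_t}(y_t).
\end{equation*}
Let $T_a^m=\sum_t\tau_{t,a_t}$ and $S_a^m=\sum_t\sigma_{t,a_t}$, with the $t$th terms
evaluated at $(x_t^m,y_t)$.
\end{definition}
Wherever $v_a^m$ is positive, $T_a^m=\ln(v_a^m/w^m)$ and $S_a^m=\ln(v_a^m/q_a)$. Note
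that $q_a$ does not depend on the message.

\begin{lemma}\label{lem:change}
Let $\cA$ be a finite set of schedules, and let $b$ and $u$ be reals with
$e^u\geq4|\cA|$. If every message $m$ satisfies
\begin{equation}\label{eq:cover}
\sum\nolimits_{a\in\cA}v_a^m\big(T_a^m\leq b,\ S_a^m\leq R-u\big)\geq\tfrac12,
\end{equation}
then $\Pe\geq e^{-b-u}$.
\end{lemma}
\begin{proof}
On the event in \eqref{eq:cover}, both $v_a^m\leq e^bw^m$ and $v_a^m\leq e^{R-u}q_a$
hold. Use the first inequality where $m\notin\Theta(y)$ and the second where
$m\in\Theta(y)$. The term for $a$ is then at most $e^b\Pe^m+e^{R-u}q_a(m\in\Theta)$.
Since $\sum_mq_a(m\in\Theta)\leq L=Me^{-R}$, averaging over $m$ gives
$\frac12\leq|\cA|(e^b\Pe+e^{-u})\leq\frac14(e^{b+u}\Pe+1)$.
\end{proof}

\section{The SPB for Product Channels}\label{sec:product}
\begin{assumption}\label{as:log}
There is a $K>0$ such that $\max_{t\leq n}C_{1/2,W_t}\leq K\ln n$ for all large $n$.
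\end{assumption}

\begin{theorem}\label{thm:product}
Suppose that $\{W_t\}$ satisfies Assumption~\ref{as:log}. Fix $\varepsilon>0$, orders
$0<\alpha_0<\alpha_1<1$, and any $\lambda>\frac{K+6}{\alpha_0}$. For all large $n$, every
$(M,L)$ code on $\Wn$ with
\begin{equation*}
C_{\alpha_0,\Wn}+\varepsilon(\ln n)^2\leq\ln\tfrac ML\leq C_{\alpha_1,\Wn}
\end{equation*}
has average error probability
\begin{equation*}
\Pe\geq n^{-\lambda}\,e^{-\Esp(\ln\frac ML,\Wn)}.
\end{equation*}
\end{theorem}
This is \cite[Thm.~2]{Nak19B}, with the exponent of the prefactor made explicit. We derive
it from a non-asymptotic bound in \S\ref{sec:product-proof} and compare the two proofs in
\S\ref{sec:product-comparison}.

\subsection{A Non-asymptotic SPB for Product Channels}\label{sec:product-proof}
\begin{lemma}\label{lem:product}
Consider a code of rate $R\geq0$ on a product channel $\Wn$, without feedback. Let
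\begin{equation*}
N=n+\lceil R\rceil,\qquad s=\ln(8nN),\qquad \Gamma=\max\nolimits_{t\leq n}C_{1/2,W_t}.
\end{equation*}
If $R\geq C_{\alpha_0}+\frac{s}{1-\alpha_0}$ for some $\alpha_0\in(0,1)$, then
\begin{equation}\label{eq:product}
\Pe\geq e^{-\Esp(R)-\frac{\Gamma+3s}{\alpha_0}}.
\end{equation}
\end{lemma}
We sweep from the untilted channel, where $T=0$, to the tilt $\rho_0$, where $S$ is below
$R-s$. As long as $S$ is above $R-s$, inequality \eqref{eq:key} keeps $T$ from exceeding
$\Esp(R)$ by much. A single step of the sweep changes only one summand of $T$. Hence $T$
is still under control at the moment when $S$ first drops below $R-s$.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $\delta=\rho_0/N$ and $J=nN$. Start from the schedule $a^0=(0,\ldots,0)$. For
$j=1,\ldots,J$, obtain $a^j$ from $a^{j-1}$ by adding $\delta$ to the entry with index
$t\equiv j\pmod n$. Then $a^J=(\rho_0,\ldots,\rho_0)$. The set $\cA=\{a^0,\ldots,a^J\}$
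satisfies $4|\cA|\leq e^s$.

Fix a message $m$. For all $t\leq n$ and $\rho\in\{0,\delta,\ldots,N\delta\}$, draw
independent samples $Y_{t,\rho}$ from $v_{t,\rho}(\cdot|x_t^m)$, and evaluate
$\tau_{t,\rho}$ and $\sigma_{t,\rho}$ at $(x_t^m,Y_{t,\rho})$. Put
\begin{equation*}
T_j=\sum\nolimits_t\tau_{t,a_t^j},\qquad S_j=\sum\nolimits_t\sigma_{t,a_t^j}.
\end{equation*}
For each $j$, the pair $(T_j,S_j)$ has the law of $(T^m_{a^j},S^m_{a^j})$ under
$v^m_{a^j}$. By \eqref{eq:markov} and the union bound, the inequalities
\begin{equation}\label{eq:good}
T_J\geq-s,\qquad\qquad
\tau_{t,\rho}\geq-s\ \text{ and }\ \sigma_{t,\rho}\geq-s
\quad\forall t\leq n,\ \rho\in\{\delta,\ldots,N\delta\}
\end{equation}
hold simultaneously with probability at least $1-(2J+1)e^{-s}\geq\frac12$. We make three
deterministic observations on this event.
\begin{enumerate}[(i)]
\item \emph{The sweep ends with $S_J\leq R-s$.} Summing \eqref{eq:key} gives
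$\rho_0S_J\leq E_0(\rho_0)-T_J\leq\rho_0C_{\alpha_0}+s$. Thus
$S_J\leq C_{\alpha_0}+s/\rho_0\leq R-s$ by the hypothesis.

\item \emph{If $S_j>R-s$, then $T_j\leq\Esp(R)+2\rho_0s$.} Here $j<J$ by (i). Let
$\rho=\delta\lfloor j/n\rfloor$, so that every entry of $a^j$ is $\rho$ or $\rho+\delta$.
For either value, \eqref{eq:key}, \eqref{eq:good}, and the monotonicity of $E_0$ give
\begin{equation*}
\tau_{t,a^j_t}+\rho\,\sigma_{t,a^j_t}\leq E_0(\rho+\delta,W_t)+\delta s.
\end{equation*}
Sum over $t$ and apply \eqref{eq:esp} at $\rho+\delta$. Since $R+ns\leq Ns$, we get
\begin{equation*}
T_j\leq\Esp(R)+\rho(R-S_j)+\delta(R+ns)\leq\Esp(R)+2\rho_0s.
\end{equation*}

\item \emph{Every step satisfies $T_j-T_{j-1}\leq\Gamma/\alpha_0+(1+\rho_0)s$.} The step
replaces one summand, which is at least $-s$, by some $\tau_{t,\rho}$ with
$0<\rho\leq\rho_0$. By \eqref{eq:key}, \eqref{eq:good}, and \eqref{eq:half}, the new
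summand is at most $E_0(\rho,W_t)+\rho s\leq\Gamma/\alpha_0+\rho_0s$.
\end{enumerate}
Let $j$ be the first index with $S_j\leq R-s$; it exists by (i). We claim that
\begin{equation*}
T_j\leq b,\qquad\text{where}\quad b=\Esp(R)+\Gamma/\alpha_0+(1+3\rho_0)s.
\end{equation*}
If $j=0$, this holds because $T_0=0$. Otherwise it follows from (ii), applied to $j-1$,
and (iii).

Thus, with probability at least $\frac12$, some $j$ satisfies both $T_j\leq b$ and
$S_j\leq R-s$. The union bound over $j$ gives \eqref{eq:cover} with $u=s$.
Lemma~\ref{lem:change} now yields $\Pe\geq e^{-b-s}$, and \eqref{eq:product} follows
because $2+3\rho_0\leq3/\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For large $n$, we have $\Gamma\leq K\ln n$. Lemma~\ref{lem:basic}(b) and \eqref{eq:half}
then give $R\leq C_{\alpha_1}\leq\frac{Kn\ln n}{1-\alpha_1}$. Hence
$s\leq(2+o(1))\ln n$, uniformly over the codes in question. In particular,
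$\frac{s}{1-\alpha_0}\leq\varepsilon(\ln n)^2$ for large $n$, so Lemma~\ref{lem:product}
applies. Finally, $\frac{\Gamma+3s}{\alpha_0}\leq\lambda\ln n$ for large $n$.
\end{proof}

\subsection{Comparison with Augustin's Method}\label{sec:product-comparison}
The proof in \cite{Nak19B} varies the order continuously, in all coordinates at once,
until a relative entropy reaches a prescribed value. This requires the continuity of the
centers and of the tilted measures \cite[\S II-C, \S III-B]{Nak19B}. The messages end up
with different orders, so the centers are averaged to make nearby ones comparable, and the
effect of the averaging on the exponent has to be bounded \cite[\S III-A]{Nak19B}. The
relative entropy is only the mean of the log-likelihood ratio, so a small deviation
estimate is needed as well \cite[\S IV-A, \S IV-B]{Nak19B}.

Lemma~\ref{lem:product} uses none of these steps. The densities $q_{t,\rho}$ for
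different values of $\rho$ are never compared with one another, because changing one
coordinate has a small effect whatever they are. There are finitely many reference
measures, so nothing has to be averaged. The crossing is found for the log-likelihood
ratio itself, so its fluctuations need no estimate.

The simplification costs nothing in the order of the prefactor. For a stationary channel
and $R=O(n)$, \eqref{eq:product} has a prefactor of order $n^{-6/\alpha_0}$; the
corresponding bound in \cite[\S IV-C]{Nak19B} has one of order $n^{-29/\alpha_0}$.
Neither is claimed to be optimal.

\section{The SPB for Product Channels with Feedback}\label{sec:feedback}
\begin{assumption}\label{as:stat}
The input sets are finite, and there are $\varphi:(0,1)\to[0,\infty)$, $K\geq0$, and a
positive integer $\ell_0$ such that
\begin{equation*}
\big|C_{\alpha,W_{[t,t+\ell-1]}}-\ell\varphi(\alpha)\big|\leq K\ln\ell
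\qquad\forall\alpha\in(0,1),\ t\geq1,\ \ell\geq\ell_0.
\end{equation*}
\end{assumption}
By Lemma~\ref{lem:basic}(b), every stationary sequence with a finite input set satisfies
this assumption. The output spaces are arbitrary.

\begin{theorem}\label{thm:feedback}
Suppose that $\{W_t\}$ satisfies Assumption~\ref{as:stat}. Fix orders
$0<\alpha_0<\alpha_1<1$, and let $\psi_n=n^{2/3}(\ln n)^{1/3}$. There is a constant $A$
such that, for all large $n$, every $(M,L)$ code with feedback on $\Wn$ with
\begin{equation*}
C_{\alpha_0,\Wn}+A\psi_n\leq\ln\tfrac ML\leq C_{\alpha_1,\Wn}
\end{equation*}
has average error probability
\begin{equation*}
\Pe\geq e^{-\Esp(\ln\frac ML,\Wn)-A\psi_n}.
\end{equation*}
\end{theorem}
With feedback, resampling one output can change all later inputs, and observation (iii)
above fails. We therefore choose the schedule causally, one subblock at a time. A queue
records how far $S$ has run ahead of its budget, and the tilt is set roughly in proportion
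to the length of the queue.

\subsection{A Non-asymptotic SPB for Product Channels with Feedback}
\begin{lemma}\label{lem:feedback}
Let the input sets be finite, and let $\bar C=\sup_{\alpha\in(0,1)}C_\alpha$. Let $N$ be a
positive integer, and partition $\{1,\ldots,n\}$ into $k=N^2$ consecutive intervals
$B_1,\ldots,B_k$. Suppose that $\gamma\geq0$ satisfies
\begin{equation}\label{eq:balance}
C_{\alpha,W_{B_i}}\leq\tfrac1kC_\alpha+\gamma\qquad\forall i\leq k,\ \alpha\in(0,1).
\end{equation}
For $\alpha_0\in(0,1)$, put
\begin{equation*}
s=\ln(4k),\qquad\Delta=\frac{\bar C}{N}+k\Big(\gamma+\frac{s}{1-\alpha_0}\Big).
\end{equation*}
Then every code with feedback whose rate satisfies $C_{\alpha_0}+2\Delta\leq R\leq\bar C$
has $\Pe\geq e^{-\Esp(R)-4\Delta/\alpha_0}$.
\end{lemma}
\begin{proof}
Note that $\bar C$ is finite by Lemma~\ref{lem:basic}(c). Let $\delta=\rho_0/N$,
$G=\Delta/N$, and $r=(R-\Delta)/k-s$. The definition of $\Delta$ and the hypothesis on $R$
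give
\begin{equation}\label{eq:parameters}
\frac{C_{\alpha_0}}{k}+\gamma+\frac{s}{\rho_0}\leq r\leq\frac{\bar C}{k},\qquad
G\geq\frac{\bar C}{k}+\gamma+s+\frac{s}{\delta}.
\end{equation}
Let $\cA$ be the set of schedules that are constant on each $B_i$ and take values in
$\{\delta,\ldots,N\delta\}$. Then $4|\cA|=4N^k\leq e^{ks}$.

Fix a message $m$, set $Q_1=0$, and generate an output $Y$ as follows. In subblock $i$,
put
\begin{equation*}
\rho_i=\delta\min\{N,\,1+\lfloor Q_i/G\rfloor\},
\end{equation*}
and draw the outputs $Y_t$, $t\in B_i$, successively from $v_{t,\rho_i}(\cdot|x_t^m)$.
Then put
\begin{equation*}
\tau_i=\sum_{t\in B_i}\tau_{t,\rho_i},\qquad
\sigma_i=\sum_{t\in B_i}\sigma_{t,\rho_i},\qquad
g_i=\sigma_i-r,\qquad Q_{i+1}=\max\{0,\,Q_i+g_i\}.
\end{equation*}
The schedule used is a measurable function $a(Y)\in\cA$ of the output, and $Y$ has the
density $y\mapsto v^m_{a(y)}(y)$. Splitting according to the value of $a(Y)$ shows that,
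for $T=\sum_i\tau_i$, $S=\sum_i\sigma_i$, and any $b$ and $u$,
\begin{equation}\label{eq:split}
\Prob[T\leq b,\ S\leq R-u]\leq
\sum\nolimits_{a\in\cA}v_a^m\big(T_a^m\leq b,\ S_a^m\leq R-u\big).
\end{equation}
Given the earlier subblocks, $\tau_i$ and $\sigma_i$ are log-likelihood ratios of the form
in \eqref{eq:markov}. Hence, with probability at least $1-2ke^{-s}=\frac12$, we have
$\tau_i\geq-s$ and $\sigma_i\geq-s$ for all $i$. We bound $S$ and $T$ on this event.

Summing \eqref{eq:key} over $B_i$ and using \eqref{eq:balance} gives
\begin{equation}\label{eq:block}
\tau_i+\rho_i\sigma_i\leq\tfrac1kE_0(\rho_i)+\rho_i\gamma.
\end{equation}
Thus $-s\leq\sigma_i\leq\frac{E_0(\rho_i)}{k\rho_i}+\gamma+\frac{s}{\rho_i}$. By
\eqref{eq:parameters}, we have $|g_i|\leq G$ always, and $g_i\leq0$ when $\rho_i=\rho_0$.
So the queue grows by at most $G$ in each subblock, and it does not grow when
$Q_i\geq(N-1)G$. By induction, $Q_i<NG=\Delta$ for all $i\leq k+1$. Since
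$\sum_ig_i\leq Q_{k+1}$, we conclude that
\begin{equation*}
S\leq kr+\Delta=R-ks.
\end{equation*}

The bound $Q_i<NG$ also shows that $|\rho_i-\delta Q_i/G|\leq\delta$. Summing
$Q_{i+1}^2\leq Q_i^2+2Q_ig_i+G^2$ over $i$ gives $\sum_iQ_ig_i\geq-kG^2/2$. Therefore
\begin{equation*}
-\sum\nolimits_i\rho_ig_i\leq\tfrac12\delta kG+\delta kG=\tfrac32\rho_0\Delta.
\end{equation*}
Now sum \eqref{eq:block} over $i$, and use \eqref{eq:esp} and $k(s+\gamma)\leq\Delta$:
\begin{align*}
T&\leq\Esp(R)+\sum\nolimits_i\rho_i\big(\tfrac Rk+\gamma-r\big)-\sum\nolimits_i\rho_ig_i\\
&\leq\Esp(R)+\rho_0(\Delta+ks+k\gamma)+\tfrac32\rho_0\Delta
\ \leq\ \Esp(R)+\tfrac72\rho_0\Delta.
\end{align*}
By \eqref{eq:split}, condition \eqref{eq:cover} holds with $b=\Esp(R)+\frac72\rho_0\Delta$
and $u=ks\leq\Delta$. Lemma~\ref{lem:change} completes the proof, because
$1+\frac72\rho_0\leq4/\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feedback}]
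Assumption~\ref{as:stat} with $t=1$ and $\ell=\ell_0$, together with
Lemma~\ref{lem:basic}(c), shows that $\bar\varphi=\sup_\alpha\varphi(\alpha)$ is finite.
Hence $\bar C\leq n\bar\varphi+K\ln n$ for $n\geq\ell_0$. Take
$N=\lceil(n/\ln n)^{1/3}\rceil$ and subblocks of length $\lfloor n/k\rfloor$ or
$\lceil n/k\rceil$. For large $n$, these lengths are at least $\ell_0$, and
\begin{equation*}
C_{\alpha,W_{B_i}}\leq\big(\tfrac nk+1\big)\varphi(\alpha)+K\ln n
\leq\tfrac1kC_\alpha+\bar\varphi+2K\ln n.
\end{equation*}
So \eqref{eq:balance} holds with $\gamma=O(\ln n)$, and
$\Delta=O(n/N+N^2\ln n)=O(\psi_n)$. Choose $A$ such that $4\Delta/\alpha_0\leq A\psi_n$
for all large $n$, and apply Lemma~\ref{lem:feedback}.
\end{proof}

\subsection{Comparison with the Earlier Bounds}
Theorems~3 and~4 of \cite{Nak19B} concern discrete channels that are stationary or satisfy
\cite[Assumption~4]{Nak19B}. In both cases Assumption~\ref{as:stat} holds. Their rate
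margins and error terms, in unnormalized form, are positive multiples of $n^{3/4}\ln n$.
Since $\psi_n=o(n^{3/4}\ln n)$, both theorems follow from Theorem~\ref{thm:feedback} with
their stated constants. For the stationary one, note that
$\Esp(R,\Wn)=n\Esp(R/n,W_1)$ by Lemma~\ref{lem:basic}(b). The error term $\psi_n$ is also
smaller than that of \cite{Nak19E}, by a factor of order $(\ln n)^{2/3}$. The proof needs
no averaging of centers, no Taylor expansion, and no strong converse for an auxiliary
channel.

\section{Discussion}
Both theorems rest on the pointwise inequality \eqref{eq:key} and on the freedom to choose
the tilt separately for each realization of the outputs. Lemma~\ref{lem:change} charges a
factor proportional to the number of schedules for this freedom. Without feedback, the
schedules form a single path of polynomial length, which explains the polynomial
prefactor. With feedback, they form a tree, and the size of the tree must be balanced
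against the accuracy of the queue.

The argument does not identify the optimal power of $n$ in Theorem~\ref{thm:product}, so
it does not replace the refined bounds of \cite{AW14,Nak20S} where those apply. We have
not treated cost constraints, or feedback with infinite input sets. We also do not know
whether the SPB holds with a polynomial prefactor for all discrete stationary channels
with feedback.

\end{document}
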